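\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\allowdisplaybreaks

\begin{document}

\title[Chaos in the Oldroyd-B model]{Chaos without inertia in the Oldroyd-B model with dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Oldroyd-B model with stress diffusion, driven by a smooth time independent force, can sustain chaotic flow at zero Reynolds number. More generally, every vector field on a closed manifold is approximated in $C^1$ by the dynamics on an attracting invariant manifold of the model. The result holds for dilute, weakly diffusive solutions, in two and three dimensions, at any prescribed finite Reynolds number. Under the same force the pure solvent is laminar.
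\end{abstract}
\maketitle

\section{Introduction}

The Oldroyd-B model of a dilute polymer solution couples the solvent velocity $u$ to the conformation tensor $\sigma$, a symmetric positive definite matrix which records the stretching of the polymers. On the torus $\TT^d=(\RR/2\pi\mathbb Z)^d$, $d=2,3$, with stress diffusion and a body force, it reads
\begin{equation}\label{OB}
\begin{cases}
Re\,(\pa_t u+u\cdot\na u)+\na p-\Delta u=K\na\cdot\sigma+F,\\
\pa_t\sigma+u\cdot\na\sigma=(\na u)\sigma+\sigma(\na u)^\top-\frac1{We}(\sigma-\II)+\eta\Delta\sigma,\\
\na\cdot u=0,\qquad \int u\,dx=0.
\end{cases}
\end{equation}
Here $(\na u)_{ij}=\pa_ju_i$, $Re\ge0$ is the Reynolds number, $We>0$ is the Weissenberg number, $K>0$ is proportional to the polymer concentration and $\eta>0$ is the diffusivity. The force $F=F(x)$ has mean zero and does not depend on time. When $Re=0$ the velocity is determined by $\sigma$ through the Stokes system.

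The rigorous theory of \eqref{OB} is mostly concerned with existence and with the stability of simple states. For $d=2$ smooth solutions are global for all data \cite{CK}, and the case $Re=0$ in bounded domains is treated in \cite{WZZ}. Small solutions are global even without solvent viscosity \cite{ER}. Constantin, Wu, Zhao and Zhu \cite{CWZZ} showed that small perturbations of rest stay small at infinite Reynolds and Weissenberg numbers, with only a fractional dissipation of the stress. They point to the large Weissenberg number problem, outside the small data regime, as the real difficulty.

What is observed in that regime is that the flow ceases to be laminar. Polymer solutions have instabilities which owe nothing to inertia \cite{LSM}, and under steady driving they become chaotic at negligible Reynolds number. This is the elastic turbulence of Groisman and Steinberg \cite{GS,St}. Simulations of the Oldroyd-B model with steady periodic forces show the same behavior \cite{Be,TS,GV}; see \cite{RT} for a mathematical survey. We know of no proof that \eqref{OB} with $Re=0$ and a steady force has chaotic solutions.

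We prove that it does, and that in fact any robust finite dimensional behavior occurs. Let $\mathcal X$ be the space of states $(\sigma,u)\in H^{7/8}\times H^{7/8}$, with $\sigma$ symmetric and $u$ divergence free of mean zero. If $Re=0$, the state is $\sigma$ alone. The system is locally well-posed in $\mathcal X$, and solutions are smooth for positive times. We call a compact invariant set \emph{attracting} if it is Lyapunov stable and all solutions starting in some neighborhood of it are global and approach it exponentially.

\begin{theorem}\label{main}
Let $d=2,3$, $Re\ge0$ and $We>0$. Let $Z$ be a smooth vector field on a closed manifold $\mathcal M$, and let $\kappa>0$. There are $c_0,\eta_0>0$ such that, for every $0<\eta\le\eta_0$ and $K=c_0\eta^2$, some time independent force $F\in C^\infty(\TT^d)$ has the following properties.
\begin{enumerate}[\rm(i)]
\item There are a $C^1$ embedding $\iota:\mathcal M\to\mathcal X$, a vector field $\widetilde Z$ with $\|\widetilde Z-Z\|_{C^1}<\kappa$ and a constant $\theta>0$ such that $\iota(m(\theta t))$ is a smooth solution of \eqref{OB} for every integral curve $m$ of $\widetilde Z$.
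\item The set $\iota(\mathcal M)$ is attracting. On it $\sigma$ is positive definite, and distinct points have distinct velocity fields.
\item If $K$ is replaced by $0$, the velocity of every global smooth solution converges exponentially in $L^2$ to one and the same steady flow.
\end{enumerate}
The same is true for all smooth forces of mean zero that are sufficiently close to $F$ in $H^1$.
\end{theorem}

By (iii), the dynamics in (i) is due entirely to the polymers. A suitable choice of $Z$ gives the following.

\begin{theorem}\label{chaos}
Let $d=2,3$, $Re\ge0$, $We>0$ and $k\in\mathbb N$. There are $K,\eta>0$ and a nonempty open set of smooth steady forces for which \eqref{OB} has an attracting invariant manifold, made of states with $\sigma>0$, on which it is a transitive Anosov flow with $k$ unstable directions. In particular the flow there has positive topological entropy, dense periodic orbits, and $k$ positive Lyapunov exponents for every ergodic measure.
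\end{theorem}

These results have limits which should be stated. The force is designed for the purpose and oscillates on a fine scale. The solution is dilute, with $K$ tied to $\eta$. The polymers are strongly stretched, $\sigma$ being of size $\eta^{-1}$, but the chaotic part of the velocity is small and slow. Thus we obtain sustained elastic chaos and not developed turbulence. The proof does not cover $\eta=0$ or fractional diffusion, and it does not address the regularity problem for those cases.

The realization of prescribed vector fields on invariant manifolds of parabolic equations goes back to Pol\'a\v cik \cite{Po,DP}. Vakulenko applied it to reaction-diffusion systems and to the Boussinesq equations \cite{V1,V2}. For the Euler equations on high dimensional manifolds see \cite{Tao,TdL}. We follow the general plan of \cite{Po,V1}. The difficulty here is that the only function at our disposal is the force in the equation for $u$, whereas the slow dynamics takes place in the equation for $\sigma$. Moreover, the latter preserves a cone, which works against multiple leading eigenvalues.

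Two observations overcome this. The first is that a pair of crossed, rapidly oscillating shear flows acts on the stress like a potential $V(x)\ge0$ of our choice, which stretches the polymers and competes with their relaxation. This resembles the $\alpha$-effect of dynamo theory \cite{Ro}. We use it to keep $n$ disjoint discs at the threshold of stress growth. (Potentials approximating the Dirichlet problem on disjoint balls were used for scalar equations by Prizzi and Rybakowski \cite{PR}.) The stress in each disc then has a slowly varying amplitude $y_i$, and it drives a Stokes flow which reaches all the discs.

The second observation is that, to first order, these flows have no effect on the growth rates, because the limiting operator is symmetric and transport is antisymmetric. Their effect is switched on by a weak steady current $w$, and by choosing $w$ we can prescribe it \emph{arbitrarily}. The amplitudes therefore obey a Lotka--Volterra system with a source,
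\begin{equation}\label{LV}
\dot y_i=G_i(y):=y_i\Big(r_i+\sum_{j=1}^nA_{ij}y_j\Big)+1,\qquad 1\le i\le n,
\end{equation}
in which $r$ and $A$ are free. The precise statement is as follows.

\begin{theorem}\label{lv}
Let $d=2,3$, $Re\ge0$, $We>0$ and $\kappa>0$. Let $G$ be any field of the form \eqref{LV}, and let $Q=(1/L,L)^n$ with $L>1$. There are $c_0,\eta_0>0$ such that, for every $0<\eta\le\eta_0$ and $K=c_0\eta^2$, there is a smooth steady force with the following properties.

There are a $C^1$ embedding $j:Q\to\mathcal X$ with injective velocity component, a field $\widetilde G$ with $\|\widetilde G-G\|_{C^1(Q)}<\kappa$ and a constant $\theta>0$ such that $j(y(\theta t))$ solves \eqref{OB} for every integral curve $y$ of $\widetilde G$. If $\Gamma\subset Q$ is a compact attracting invariant set of $\widetilde G$, then $j(\Gamma)$ is attracting and $\sigma>0$ on it. Property {\rm(iii)} and the last sentence of Theorem \ref{main} also hold.
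\end{theorem}

\section{Proof of Theorem \ref{lv}}

Replace $u$, $\sigma$ and $F$ by $\eta u(x,\eta t)$, $\eta K^{-1}\sigma(x,\eta t)$ and $\eta F$. Then \eqref{OB} becomes
\begin{equation}\label{scaled}
\begin{cases}
R\,(\pa_tu+u\cdot\na u)+\na p-\Delta u=\na\cdot\sigma+F,\\
\pa_t\sigma=\Delta\sigma-a\sigma+\mathcal B(u)\sigma+s\II,
\end{cases}
\end{equation}
where $\mathcal B(u)\sigma=-u\cdot\na\sigma+(\na u)\sigma+\sigma(\na u)^\top$ and
\begin{equation}\label{par}
a=\frac1{\eta\,We},\qquad R=\frac{Re}{a\,We},\qquad s=\frac K{\eta^2\,We}.
\end{equation}
We have to find one value of $s$ which works for all large $a$.

We take $F=-\Delta U+R\,U\cdot\na U$, with $U$ divergence free and to be chosen, and we write $u=U+v$. The linear part of the stress equation is
$$
\mathcal L_U=\Delta-a+\mathcal B(U).
$$
If $R=0$, then $v=\St\sigma:=(-\Delta)^{-1}\PP\na\cdot\sigma$, where $\PP$ is the Leray projection. Put $X=H^{7/8}$ and $Y=H^{-7/8}$. For $d\le3$ multiplication maps $H^{7/8}\times H^{-1/8}$ into $Y$, so
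\begin{equation}\label{bil}
\|\mathcal B(v)\sigma\|_Y\le C\|v\|_X\|\sigma\|_X,\qquad \|v\cdot\na v\|_Y\le C\|v\|_X^2.
\end{equation}

A function is called \emph{planar} if it does not depend on $x_3$. A planar field is one of the form $\na^\perp\psi=(-\pa_2\psi,\pa_1\psi,0)$ with $\psi$ planar. When $d=3$, integrals in $x_3$ are averages. Set
$$
E_\pm=2\,e_1\otimes e_1\pm\tfrac12\,e_2\otimes e_2 .
$$
We give symmetric matrices the inner product in which $E_+$, $E_-$, the matrices $e_i\otimes e_j+e_j\otimes e_i$ with $i<j$, and (if $d=3$) $e_3\otimes e_3$ are orthonormal. Then $\langle\sigma,E_+\rangle=\frac14\sigma_{11}+\sigma_{22}$. For a planar field $v$ and a scalar function $c$,
\begin{equation}\label{proj}
\langle\mathcal B(v)(cE_+),E_+\rangle=-v\cdot\na c+c\,(\pa_1v_1+\pa_2v_2)=-v\cdot\na c .
\end{equation}

The proof has six steps. The first studies a limit model, and the next three show that \eqref{scaled} approximates it at the linear level. The last two are nonlinear.

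\vskip .1in
\noindent\textbf{Step 1. The limit model.}
Fix discs $\Omega_1,\dots,\Omega_n\subset\TT^2$ whose closures are disjoint and miss the circle $\{x_2=0\}$. Let $\Omega$ be their union, multiplied by $\TT$ if $d=3$.

For a small smooth planar field $w$, the Dirichlet operator $\Delta-w\cdot\na$ in $\Omega_i$ has a simple real leading eigenvalue $-\lambda_i$. Let $\varphi_i$ and $\varphi_i^*$ be its eigenfunction and adjoint eigenfunction, extended by zero and normalized by
$$
\tfrac54\int\varphi_i^*=1,\qquad\int\varphi_i\varphi_i^*=1.
$$
They depend smoothly on $w$ as elements of $H^1_0(\Omega_i)$, by \cite[Chapter VII]{Ka}. Define
$$
v_j=\St(\varphi_jE_+),\qquad A_{ij}(w)=-\int\varphi_i^*\,v_j\cdot\na\varphi_i .
$$

\begin{lemma}\label{inter}
For every matrix $A$ there are $\delta>0$ and an arbitrarily small smooth planar field $w$ such that $A(w)=\delta A$ and $v_1,\dots,v_n$ are linearly independent.
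\end{lemma}

\begin{proof}
In this proof $\varphi_i$, $\lambda_i$ and $v_j$ are evaluated at $w=0$. Thus $\varphi_i$ is radial and strictly decreasing in $\Omega_i$, and $\varphi_i^*=\varphi_i/\|\varphi_i\|_{L^2}^2$. We first show that, for each $i$,
\begin{equation}\label{indep}
v=\sum_jt_jv_j\quad\text{and}\quad v\cdot\na\varphi_i=0\qquad\text{imply}\qquad t_1=\dots=t_n=0 .
\end{equation}
Write $v=\na^\perp\psi$. The curl of the Stokes system gives
\begin{equation}\label{bih}
\Delta^2\psi=\tfrac32\,\pa_1\pa_2\sum_jt_j\varphi_j .
\end{equation}
The hypothesis says that $\psi$ is radial in $\Omega_i$. In that disc $\pa_1\pa_2\varphi_i$ has zero angular mean and is not identically zero, so $t_i=0$. Hence $\psi$ is biharmonic, and therefore analytic, in the connected set $O=\TT^2\setminus\bigcup_{j\ne i}\overline{\Omega_j}$.

A smooth radial biharmonic function is a quadratic polynomial, so $\na^2\psi$ is a constant multiple of $\II$ in $\Omega_i$, and then in all of $O$. Integrating $\pa_1^2\psi$ over $\{x_2=0\}$ shows that this multiple is zero. It follows that $\psi$ is constant in $O$, and we may take it to be zero there. For $j\ne i$, test \eqref{bih} with a function which equals $x_1x_2$ in local coordinates near $\overline{\Omega_j}$ and vanishes near the other discs. The result is $t_j\int\varphi_j=0$. This proves \eqref{indep}. It also gives the independence of the $v_j$, which persists for small $w$.

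Since $\int\varphi_i\,v\cdot\na\varphi_i=0$ for every divergence free $v$, we have $A(0)=0$. For the same reason, the variation of $v_j$ does not contribute to the derivative of $A(w)$ at zero, and neither do variations of $\varphi_i,\varphi_i^*$ along $\varphi_i$. Let $\mathcal T_i$ be the inverse of the Dirichlet operator $-\Delta-\lambda_i$ on the orthogonal complement of $\varphi_i$. It is positive definite. Modulo $\varphi_i$, the first variations of $\varphi_i$ and of $\|\varphi_i\|_{L^2}^2\,\varphi_i^*$ in the direction $w$ are $-\mathcal T_i(w\cdot\na\varphi_i)$ and $+\mathcal T_i(w\cdot\na\varphi_i)$. An integration by parts gives
$$
(DA(0)w)_{ij}=-\frac{2}{\|\varphi_i\|_{L^2}^2}\int\mathcal T_i(w\cdot\na\varphi_i)\;v_j\cdot\na\varphi_i .
$$

We claim that $DA(0)$ is onto. The stream function of $w$ can be prescribed independently near each disc, so it is enough to consider one row. If the $i$-th row did not fill $\RR^n$, some combination $v=\sum t_jv_j$ with $t\neq0$ would satisfy
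$$
\int\mathcal T_i(w\cdot\na\varphi_i)\,v\cdot\na\varphi_i=0\qquad\text{for all smooth planar }w.
$$
Letting $w\to v$ uniformly gives $v\cdot\na\varphi_i=0$, contrary to \eqref{indep}. The inverse function theorem, on a space of fields $w$ of dimension $n^2$, now shows that $A(w)$ takes all sufficiently small values.
\end{proof}

Fix $w$ and $\delta$ as in the lemma, for the matrix $A$ of \eqref{LV}. From now on $\varphi_i,\varphi_i^*,\lambda_i$ correspond to this $w$. Define
$$
\Phi_0y=\sum_iy_i\varphi_iE_+,\qquad(\Psi_0g)_i=\int\varphi_i^*\langle g,E_+\rangle .
$$
These operators are bounded from $\RR^n$ to $X$ and from $Y$ to $\RR^n$, and $\Psi_0\Phi_0=\mathrm{Id}$. The normalization and \eqref{proj} give
\begin{equation}\label{key}
\Psi_0\II=(1,\dots,1),\qquad\Psi_0\,\mathcal B(\St\Phi_0y)\Phi_0y'=\delta\,\diag(Ay)\,y' .
\end{equation}

Choose $0<\gamma\le\frac14$ such that all the nonzero eigenvalues of the Dirichlet operator $\Delta-w\cdot\na+\lambda_i$ in the components of $\Omega$ have real part at most $-4\gamma$. If $d=3$, the modes depending on $x_3$ merely shift the planar eigenvalues by $-1,-4,\dots$.

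Let $\ep>0$ be small. \emph{Constants denoted by $C$ will depend only on $d$, $G$ and $L$, and not on $\ep$, $a$, $R$ or $U$.} Let $W$ be a smooth planar function equal to $\lambda_i+\ep r_i$ on $\Omega_i$. The limit model is defined by its resolvent $\mathsf R_0(\mu)g=cE_+$, where
\begin{equation}\label{lim}
c\in H^1_0(\Omega),\qquad(\mu-\Delta+w\cdot\na-W)c=\langle g,E_+\rangle\quad\text{in }\Omega .
\end{equation}
Its semigroup is the Dirichlet semigroup acting on the $E_+$ component, extended by zero.

We say that an operator $\mathcal L$, or the limit model, \emph{splits} if it has exactly $n$ eigenvalues in $|\mu|<\gamma$, counted with multiplicity, and all the others in $\Re\mu<-2\gamma$. We then write the spectral projection of these $n$ eigenvalues as $\Phi\Psi$, with $\Phi:\RR^n\to X$, $\Psi:Y\to\RR^n$ and $\Psi\Phi=\mathrm{Id}$. We define the matrix $M$ by $e^{t\mathcal L}\Phi=\Phi e^{tM}$, and put
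$$
J=\int_0^\infty e^{\gamma t}\,\|e^{t\mathcal L}(1-\Phi\Psi)\|_{Y\to X}\,dt .
$$
We call $(\Phi,\Psi,M,J)$ the \emph{spectral data}. The limit model splits, with data $(\Phi_0,\Psi_0,\ep\diag r,J_0)$. Here $J_0\le C$, since on each disc $\ep$ only multiplies the semigroup by $e^{\ep r_it}$.

\vskip .1in
\noindent\textbf{Step 2. Convergence of spectral data.}
The following lemma will be used three times.

\begin{lemma}\label{conv}
Let the operators $\mathcal L_m$ be given by the forms
$$
-(\mathcal L_m\sigma,\zeta)=(\na\sigma,\na\zeta)+(\mathsf D_m\sigma,\zeta)+\mathfrak b_m(\sigma,\zeta),
$$
where each $\mathsf D_m(x)$ is bounded, symmetric and nonnegative, and
$$
|\mathfrak b_m(\sigma,\zeta)|\le C_1\big(\|\sigma\|_{H^1}\|\zeta\|_{L^2}+\|\sigma\|_{L^2}\|\zeta\|_{H^1}\big)
$$
with $C_1$ independent of $m$. Let $\mathsf R$ be the resolvent of an operator, or of the limit model, which splits. Suppose that, for all large real $\mu_0$,
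\begin{equation}\label{weak}
g_m\to g\ \text{ in }H^{-1}\quad\Longrightarrow\quad(\mu_0-\mathcal L_m)^{-1}g_m\rightharpoonup\mathsf R(\mu_0)g\ \text{ in }H^1 .
\end{equation}
Then $\mathcal L_m$ splits for large $m$, and its spectral data can be chosen to converge to those of $\mathsf R$.
\end{lemma}

\begin{proof}
Write $\mathsf R_m(\mu)=(\mu-\mathcal L_m)^{-1}$. Take $\mu_0$ large in terms of $C_1$, and let $\Sigma=\{|\arg(\mu-\mu_0)|\le3\pi/4\}$. For $\mu\in\Sigma$, testing $(\mu-\mathcal L_m)\sigma=g$ with $\sigma$ yields
$$
|\mu|\,\|\sigma\|_{L^2}^2+\|\sigma\|_{H^1}^2\le C_2|(g,\sigma)|,
$$
with $C_2$ independent of $m$. Interpolating between the resulting bounds $H^{-1}\to H^1$ and $L^2\to L^2$, we get
\begin{equation}\label{sector}
\|\mathsf R_m(\mu)\|_{Y\to X}\le C_3|\mu|^{-1/8},\qquad\mu\in\Sigma .
\end{equation}

The embeddings $Y\subset H^{-1}$ and $H^1\subset X$ are compact, so \eqref{weak} implies $\|\mathsf R_m(\mu_0)-\mathsf R(\mu_0)\|_{Y\to X}\to0$. By the identity
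$$
\mathsf R_m(\mu)=\big(1+(\mu-\mu_0)\mathsf R_m(\mu_0)\big)^{-1}\mathsf R_m(\mu_0),
$$
this convergence holds uniformly on compact sets free of poles of $\mathsf R$. The set $\{\Re\mu\ge-2\gamma\}\setminus\Sigma$ is bounded. Hence $\mathcal L_m$ splits for large $m$, and its spectral projection $P_m$ converges in the norm $Y\to X$. Take $\Phi_m=P_m\Phi$ and $\Psi_m=(\Psi\Phi_m)^{-1}\Psi P_m$. These converge, and so does
$$
M_m=\frac1{2\pi i}\oint_{|\mu|=\gamma}\mu\,\Psi_m\mathsf R_m(\mu)\Phi_m\,d\mu .
$$

Finally, $e^{t\mathcal L_m}(1-P_m)$ is the integral of $(2\pi i)^{-1}e^{\mu t}\mathsf R_m(\mu)$ over the boundary $\mathcal C$ of $\{\Re\mu<-2\gamma\}\setminus\Sigma$. Therefore
$$
|J_m-J|\le\int_{\mathcal C}\frac{\|\mathsf R_m(\mu)-\mathsf R(\mu)\|_{Y\to X}}{|\Re\mu+\gamma|}\,|d\mu| .
$$
This tends to zero by \eqref{sector} and dominated convergence.
\end{proof}

\noindent\textbf{Step 3. Construction of the force.}
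Let $\chi$ be a smooth planar function with $\chi=1$ on $\overline\Omega$ and $0\le\chi<1$ elsewhere. For $a>\|W\|_{L^\infty}$ set $V=(a+W)\chi^2$, so that $\sqrt V$ is smooth. Define
$$
\mathcal V\sigma=V\big(4\sigma_{22}\,e_1\otimes e_1+\tfrac14\sigma_{11}\,e_2\otimes e_2\big),\qquad
\mathcal L^{(a)}=\Delta-a+\mathcal B(w)+\mathcal V .
$$
We have $\mathcal VE_\pm=\pm VE_\pm$, and $\mathcal V$ annihilates the other basis matrices.

\emph{As $a\to\infty$, the spectral data of $\mathcal L^{(a)}$ converge to those of the limit model.} Indeed, let $\mathsf D$ act as $a(1-\chi^2)$ on $E_+$, as $a+V$ on $E_-$, and as $a$ on the other basis matrices. Then $\mathcal L^{(a)}$ has the form required in Lemma \ref{conv}, with $C_1$ independent of $a$. The solutions $\sigma_a$ in \eqref{weak} are bounded in $H^1$, and $(\mathsf D\sigma_a,\sigma_a)$ is bounded. So any weak limit is $cE_+$ with $c\in H^1$ vanishing outside $\overline\Omega$, that is, with $c\in H^1_0(\Omega)$. Testing with $\zeta E_+$, $\zeta\in C_c^\infty(\Omega)$, and using \eqref{proj}, we obtain \eqref{lim}.

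Now fix $a$, and for $N\in\mathbb N$ let
$$
U_N=w+\frac1N\na^\perp\Big(\sqrt V\,\big(2\cos Nx_2+\tfrac12\cos Nx_1\big)\Big).
$$

\emph{As $N\to\infty$, the spectral data of $\mathcal L_{U_N}$ converge to those of $\mathcal L^{(a)}$.} The fields $U_N$ are bounded in $L^\infty$. After an integration by parts in the stretching terms, the form of $\mathcal B(U_N)$ satisfies the bound of Lemma \ref{conv} uniformly in $N$. We verify \eqref{weak} by Tartar's method of oscillating test functions \cite{Ta}. Put
$$
\xi_1=e_2,\quad b_1=2\sqrt V\,e_1,\qquad\xi_2=e_1,\quad b_2=-\tfrac12\sqrt V\,e_2 .
$$
Then
\begin{align*}
U_N&=w+\sum_l\sin(N\xi_l\cdot x)\,b_l+O(N^{-1}),\\
\na U_N&=\na w+N\sum_l\cos(N\xi_l\cdot x)\,b_l\otimes\xi_l+\mathsf m_N,
\end{align*}
where $\mathsf m_N\rightharpoonup0$ weakly-$*$ in $L^\infty$. Let $\mathsf J_l\sigma=(b_l\otimes\xi_l)\sigma+\sigma(\xi_l\otimes b_l)$. Since $b_l\cdot\xi_l=0$, we have $\mathsf J_l^2\sigma=2(\xi_l\cdot\sigma\xi_l)\,b_l\otimes b_l$, and so
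$$
\tfrac12(\mathsf J_1^2+\mathsf J_2^2)=\mathcal V .
$$
For a smooth tensor $\zeta$ define
$$
\zeta_N=\zeta+\frac1N\sum_l\cos(N\xi_l\cdot x)\,\mathsf J_l^*\zeta .
$$
In $\mathcal L_{U_N}^*\zeta_N$, the terms of order $N$ coming from the Laplacian and from the stretching cancel. What remains is bounded in $L^\infty$. The only products of oscillating factors with nonzero mean are the terms $\cos^2(N\xi_l\cdot x)(\mathsf J_l^*)^2\zeta$. In particular the transport term produces none, again because $b_l\cdot\xi_l=0$. Hence $\mathcal L_{U_N}^*\zeta_N\rightharpoonup(\mathcal L^{(a)})^*\zeta$ in $L^2$, while $\zeta_N\rightharpoonup\zeta$ in $H^1$.

The solutions $\sigma_N$ in \eqref{weak} are bounded in $H^1$, hence precompact in $L^2$. We can therefore pass to the limit in
$$
\big(\sigma_N,(\mu_0-\mathcal L_{U_N}^*)\zeta_N\big)=(g_N,\zeta_N),
$$
and \eqref{weak} follows.

Given $\ep$, we take any sufficiently large $a$, then $N$ large, and set $U=U_N$. By the two limits above, $\mathcal L_U$ splits, with data satisfying
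\begin{equation}\label{data}
\|\Phi-\Phi_0\|+\|\Psi-\Psi_0\|<\ep,\qquad|M-\ep\diag r|<\ep^2,\qquad J<J_0+1 .
\end{equation}
For large $N$ we have $\|U\|_{L^\infty}\le C\sqrt a$. In view of \eqref{par}, we may also assume
\begin{equation}\label{smallR}
R\,(1+\|U\|_{L^\infty})<\ep .
\end{equation}

The rest of the proof uses nothing about $U$ except smoothness, \eqref{data} and \eqref{smallR}. These strict inequalities survive small changes of $U$ in $W^{1,\infty}$, by a third and trivial application of Lemma \ref{conv}. By \eqref{smallR} the steady Navier--Stokes equations linearized at $U$ are invertible. The implicit function theorem then shows that a force close to $F$ in $H^1$ has a steady flow close to $U$ in $H^3\subset W^{1,\infty}$. This gives the assertion about nearby forces.

Property (iii) also follows. Without polymers, $v=u-U$ satisfies
$$
\frac R2\frac d{dt}\|v\|_{L^2}^2+\|\na v\|_{L^2}^2\le R\|U\|_{L^\infty}\|v\|_{L^2}\|\na v\|_{L^2}\le\ep\|\na v\|_{L^2}^2 .
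$$

\noindent\textbf{Step 4. Inertia.}
Set
$$
s=\frac{\ep^2}\delta,\qquad(\sigma,v)=\frac\ep\delta\,z,\qquad z=(\hat\sigma,\hat v).
$$
For $R>0$, the system \eqref{scaled} becomes
\begin{equation}\label{abs}
\dot z=\mathcal Az+\ep\,\mathcal N(z),
\end{equation}
where
\begin{align*}
\mathcal Az&=\big(\mathcal L_U\hat\sigma,\ R^{-1}(\mathcal O\hat v+\PP\na\cdot\hat\sigma)\big),\\
\mathcal O\hat v&=\Delta\hat v-R\,\PP\na\cdot(U\otimes\hat v+\hat v\otimes U),\\
\mathcal N(z)&=\big(\delta^{-1}\mathcal B(\hat v)\hat\sigma+\II,\ -\delta^{-1}\PP(\hat v\cdot\na\hat v)\big).
\end{align*}
By \eqref{bil}, $\mathcal N$ is a continuous quadratic map from $\mathcal X$ to $\mathcal Y=Y\times Y$.

On fields of mean zero, $\|e^{t\Delta}\|_{H^{-1}\to X}\le Ct^{-15/16}e^{-3t/4}$. The operator $\mathcal O-\Delta$ has norm at most $C\ep$ from $L^2$ to $H^{-1}$, by \eqref{smallR}. Duhamel's formula therefore gives
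\begin{equation}\label{oseen}
\|e^{t\mathcal O}-e^{t\Delta}\|_{H^{-1}\to X}\le C\ep\,t^{-15/16}e^{-t/2}.
\end{equation}
Define
$$
\Theta=\int_0^\infty e^{t\mathcal O}\,\PP\na\cdot\Phi\,e^{-RtM}\,dt,\qquad\boldsymbol\Phi y=(\Phi y,\Theta y),\qquad\boldsymbol\Psi z=\Psi\hat\sigma .
$$
Then $e^{t\mathcal A}\boldsymbol\Phi=\boldsymbol\Phi e^{tM}$, $\boldsymbol\Psi e^{t\mathcal A}=e^{tM}\boldsymbol\Psi$ and $\boldsymbol\Psi\boldsymbol\Phi=\mathrm{Id}$. By \eqref{data} and \eqref{oseen},
\begin{equation}\label{theta}
\|\Theta-\St\Phi_0\|\le C\ep .
\end{equation}

Write $T(t)=e^{t\mathcal A}(1-\boldsymbol\Phi\boldsymbol\Psi)$. The first component of $T(t)(g,g')$ is $\hat\sigma(t)=e^{t\mathcal L_U}(1-\Phi\Psi)g$. The second is
$$
e^{t\mathcal O/R}(g'-\Theta\Psi g)+\int_0^tR^{-1}e^{(t-t')\mathcal O/R}\,\PP\na\cdot\hat\sigma(t')\,dt' .
$$
Since $\gamma\le\frac14$ and $R\le1$, the bounds \eqref{data} and \eqref{oseen} imply
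\begin{equation}\label{Tint}
\int_0^\infty e^{\gamma t}\|T(t)\|_{\mathcal Y\to\mathcal X}\,dt\le C .
\end{equation}

If $R=0$, we take $z=\hat\sigma$, $\hat v=\St\hat\sigma$, $\mathcal A=\mathcal L_U$ and $\Theta=\St\Phi$, and we drop the second components. Then \eqref{abs}, \eqref{theta} and \eqref{Tint} remain valid.

In both cases $e^{t\mathcal A}$ is a strongly continuous semigroup on $\mathcal X$. Together with \eqref{Tint} this gives
\begin{equation}\label{Tdec}
\|T(t)\|_{\mathcal X\to\mathcal X}\le C'e^{-\gamma t}.
\end{equation}
The constant $C'$ may depend on all the parameters. It will not enter any smallness condition on $\ep$.

\vskip .1in
\noindent\textbf{Step 5. The invariant manifold.}
We use the method of Lyapunov and Perron, keeping track of the constants. Multiply $\mathcal N$ by a smooth cutoff of $\|z\|_{\mathcal X}^2$ which equals one on a fixed ball containing the unit neighborhood of $\boldsymbol\Phi(Q)$. The resulting map $\mathcal N_c$ and its first two derivatives are bounded by $C$. For $y\in\RR^n$ and $t\le0$ consider
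\begin{align}\label{LP}
z(t)=\boldsymbol\Phi e^{tM}y&+\ep\int_0^t\boldsymbol\Phi e^{(t-t')M}\boldsymbol\Psi\mathcal N_c(z(t'))\,dt'\nonumber\\
&+\ep\int_{-\infty}^tT(t-t')\,\mathcal N_c(z(t'))\,dt' .
\end{align}
For small $\ep$ we have $|M|\le\gamma/4$. By \eqref{Tint}, the right side is a contraction with constant $C\ep$ in the norm $\sup e^{\gamma t/2}\|z(t)\|_{\mathcal X}$. Its fixed points are exactly the solutions of the truncated equation on $(-\infty,0]$ for which this norm is finite.

Let $h(y)=z(0)-\boldsymbol\Phi y$, which is the last term of \eqref{LP} at $t=0$. The graph $\{\boldsymbol\Phi y+h(y)\}$ is invariant for the truncated equation. Both $h$ and its Lipschitz constant are at most $C\ep$, and $h$ is $C^1$ by the usual fiber contraction argument \cite{CL,VI}. On the graph, for $y\in Q$, the equation reduces to $\dot y=\ep\widetilde G(y)$, where
$$
\widetilde G(y)=\ep^{-1}My+\boldsymbol\Psi\mathcal N\big(\boldsymbol\Phi y+h(y)\big).
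$$
By \eqref{key}, \eqref{data} and \eqref{theta},
$$
\|\widetilde G-G\|_{C^1(Q)}\le C\ep .
$$

Let $j(y)$ be the state corresponding to $\boldsymbol\Phi y+h(y)$ in the original variables, and let $\theta=\ep\eta$. On the graph,
\begin{equation}\label{vel}
\hat v=\St\Phi_0y+O(\ep)=\sum_iy_iv_i+O(\ep)\qquad\text{in }C^1(Q;X).
\end{equation}
The $v_i$ are independent and $Q$ is convex, so the velocity component of $j$ is injective.

Next we show that the graph attracts, by the exponential tracking argument of \cite{SY}. Let $z(t)$, $t\ge0$, solve the truncated equation. Put $y=\boldsymbol\Psi z(0)$ and $z_*=z(0)-\boldsymbol\Phi y-h(y)$, so that $\boldsymbol\Psi z_*=0$. Extend $z$ to $t<0$ by the solution of \eqref{LP}. The extension has a jump $z_*$ at $t=0$. With $g=\mathcal N_c(z+\zeta)-\mathcal N_c(z)$, we solve
\begin{align*}
\zeta(t)=-\mathbf 1_{t\ge0}\,T(t)z_*&+\ep\int_{-\infty}^tT(t-t')g(t')\,dt'\\
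&-\ep\int_t^\infty\boldsymbol\Phi e^{(t-t')M}\boldsymbol\Psi g(t')\,dt'
\end{align*}
in the norm $\sup_{t\in\RR}e^{\gamma t/2}\|\zeta(t)\|_{\mathcal X}$. This is again a contraction with constant $C\ep$, and \eqref{Tdec} gives
$$
\|\zeta(t)\|_{\mathcal X}\le2C'e^{-\gamma t/2}\|z_*\|_{\mathcal X}.
$$
The function $z+\zeta$ has no jump and solves the truncated equation on $\RR$. It belongs to the weighted space on $(-\infty,0]$, so it lies on the graph.

Now let $\Gamma\subset Q$ be attracting for $\widetilde G$, and let $z(0)$ be close to the part of the graph over $\Gamma$. Then $z_*$ is small. Hence $z+\zeta$ starts near that set, stays near it and approaches it exponentially, and $z$ does the same. In particular $z$ never leaves the region where $\mathcal N_c=\mathcal N$. Thus $j(\Gamma)$ is attracting for \eqref{OB}.

\vskip .1in
\noindent\textbf{Step 6. Positivity of the stress.}
Let $y(t)$, $t\in\RR$, be a trajectory of $\dot y=\ep\widetilde G(y)$ in $\Gamma$. The corresponding solution $(\sigma,U+v)$ of \eqref{scaled} is smooth and bounded. We claim that all solutions of the linear equation
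\begin{equation}\label{hom}
\pa_t\zeta=\mathcal L_U\zeta+\mathcal B(v(t))\zeta
\end{equation}
decay exponentially, uniformly in the initial time $t_0$.

Put $\zeta^\perp=(1-\Phi\Psi)\zeta$ and $\alpha_i=(\Psi\zeta)_i/y_i$. By \eqref{key}, \eqref{data} and \eqref{vel},
$$
\frac d{dt}\Psi\zeta=\ep\diag(r+Ay)\,\Psi\zeta+O\big(\ep^2|\alpha|+\ep\|\zeta^\perp\|_X\big).
$$
On the other hand $\dot y_i=\ep\,y_i(r+Ay)_i+\ep+O(\ep^2)$. Consequently
$$
\dot\alpha_i=-\frac\ep{y_i}\,\alpha_i+O\big(\ep^2|\alpha|+\ep\|\zeta^\perp\|_X\big),\qquad\frac1{y_i}\ge\frac1L .
$$
Let $[\,\cdot\,]$ denote the supremum over $[t_0,t_1]$ with weight $e^{\ep(t-t_0)/(2L)}$, taken in $X$ for $\zeta^\perp$. The last equation, and Duhamel's formula for $\zeta^\perp$ together with \eqref{data}, give
\begin{align*}
[\alpha]&\le C\|\zeta(t_0)\|_X+C\ep[\alpha]+C[\zeta^\perp],\\
[\zeta^\perp]&\le C'\|\zeta(t_0)\|_X+C\ep\big([\alpha]+[\zeta^\perp]\big).
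\end{align*}
For small $\ep$ these bound $[\zeta]$ independently of $t_1$, which proves the claim.

Let $\mathcal U(t,t')$ be the propagator of \eqref{hom}. Since $\sigma$ is bounded on $\RR$, the claim implies
$$
\sigma(t)=s\int_{-\infty}^t\mathcal U(t,t')\,\II\,dt' .
$$
By the maximum principle, $\mathcal U(t,t')\II$ is positive definite (see \cite{CK}). Hence so is $\sigma$.

Every restriction on $\ep$ has involved only $\kappa$ and the constants $C$. We fix $\ep$ accordingly. By \eqref{par} we then have $K=c_0\eta^2$ with $c_0=\ep^2We/\delta$, and Step 3 applies for all sufficiently small $\eta$. This finishes the proof of Theorem \ref{lv}. \qed

\section{Proof of Theorems \ref{main} and \ref{chaos}}

It remains to place the given flow inside a system of the form \eqref{LV}. We use fast variables as the nonlinear units of an approximation scheme, as in \cite{V1}. Related results for Lotka--Volterra systems without a source are in \cite{KV}.

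A closed invariant $C^1$ manifold of a $C^1$ vector field is \emph{normally attracting} if the linearized flow contracts the normal bundle exponentially, at a rate exceeding that of any contraction along the manifold. Such a manifold is attracting. Every field that is sufficiently close in $C^1$ has a normally attracting invariant manifold which is $C^1$ close to it \cite{F1,HPS}. We refer to this as persistence.

\begin{proof}[Proof of Theorem \ref{main}]
Embed $\mathcal M$ smoothly in the cube $(1,2)^m$ for some $m$, and let $\pi$ be the projection of a tubular neighborhood onto $\mathcal M$. In this neighborhood, lift $Z$ by a metric connection on the normal bundle and subtract a large multiple of the radial field. After a cutoff we obtain a smooth field $\overline Z$ on $[1,2]^m$ which extends $Z$, and for which $\mathcal M$ is normally attracting.

Consider the affine functions $\ell(q)=1+b\cdot q$, with $|b|$ so small that $\ell\ge\frac12$ on the cube. The span of the functions $1/\ell$ is dense in $C^1([1,2]^m)$. Indeed, its closure contains all the derivatives of $1/\ell$ with respect to $b$ at $b=0$, and these are nonzero multiples of the monomials. We can therefore find $\ell_1,\dots,\ell_{m'}$ and constants $B_{ik}$ such that the field
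$$
H_i(q)=q_i\sum_k\frac{B_{ik}}{\ell_k(q)}+1
$$
is as close to $\overline Z$ in $C^1$ as we wish.

For a large parameter $\Lambda$ consider
\begin{equation}\label{sf}
\dot q_i=q_i\sum_kB_{ik}f_k+1,\qquad\dot f_k=\Lambda\big(1-\ell_k(q)f_k\big).
\end{equation}
In the variables $y=(q,f/\Lambda)$ this is a system of the form \eqref{LV}, with $n=m+m'$. The fast equations contract at rates $\Lambda\ell_k\ge\Lambda/2$. By Fenichel's slow manifold theorem \cite{F2}, \eqref{sf} has a locally invariant graph
$$
f_k=\frac1{\ell_k(q)}+O(\Lambda^{-1})\qquad\text{in }C^1,
$$
whose normal contraction rate is of order $\Lambda$. The reduced field on the graph tends to $H$ in $C^1$ as $\Lambda\to\infty$.

By persistence, the reduced field has a normally attracting manifold which is $C^1$ close to $\mathcal M$. For large $\Lambda$, its lift $\mathcal M'$ to the graph is normally attracting for the full system \eqref{sf}. The map $\Pi(y)=\pi(q)$ is a diffeomorphism from $\mathcal M'$ onto $\mathcal M$. The field it induces on $\mathcal M$ is
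\begin{equation}\label{ind}
(D\Pi\;G)\circ(\Pi|_{\mathcal M'})^{-1}.
\end{equation}
It is within $\kappa/2$ of $Z$ in $C^1$, provided $H$ is close to $\overline Z$ and $\Lambda$ is large.

Fix these choices. All the coordinates of $y$ are positive on $\mathcal M'$, so $\mathcal M'\subset Q=(1/L,L)^n$ for some $L$. Apply Theorem \ref{lv} to this $G$ and $Q$, with a small tolerance. By persistence, $\widetilde G$ has an attracting invariant manifold $\Gamma\subset Q$ which is $C^1$ close to $\mathcal M'$. Since $\Pi$ is smooth, the field \eqref{ind} depends continuously in $C^1$ on the pair $(G,\mathcal M')$. Hence the field $\widetilde Z$ induced by $(\widetilde G,\Gamma)$ satisfies $\|\widetilde Z-Z\|_{C^1}<\kappa$. The embedding
$$
\iota=j\circ(\Pi|_\Gamma)^{-1}
$$
has all the required properties, by Theorem \ref{lv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chaos}]
Let $Z$ generate the suspension of the product of $k$ copies of a hyperbolic automorphism of $\TT^2$. This is a transitive Anosov flow with $k$ unstable directions, dense periodic orbits and positive entropy. By Anosov's theorem \cite{An}, every field $\widetilde Z$ that is sufficiently close to $Z$ in $C^1$ is Anosov, with the same unstable dimension, and is orbit equivalent to $Z$. Orbit equivalence preserves transitivity, the density of periodic orbits and the positivity of the entropy. The unstable bundle provides the $k$ positive exponents. The conclusion follows from Theorem \ref{main} with $\kappa$ small.
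\end{proof}

\end{document}
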